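\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{On mesoscopic fluctuations of eigenvalues of random band matrices with a heavy-tailed diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Hermitian $n\times n$ matrices $\mathcal M=A+\mathrm{diag}(t_j\xi_j)$, where $A$ has independent entries and the $\xi_j$ are standard Cauchy variables. The matrix $A$ may be a band matrix of any width in any dimension, a Wigner matrix or a sparse matrix. We prove that the number of eigenvalues in an interval is within Wasserstein distance $C(\log^2n+\kappa^4\log n)$ of a Gaussian variable, where $\kappa$ compares $\|A\|$ with $\min t_j$. The bound does not depend on the bandwidth, the energy or the length of the interval, and it holds for test functions of bounded variation. It gives CLT on every scale where the variance exceeds a power of $\log n$. No local law and no localization estimate is used, so the result applies on both sides of the Anderson transition and at the transition itself. The main step is an inequality which shows that the number variance is self-averaging with respect to $A$ on all scales.
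\end{abstract}

\section{Introduction and main results}

Let $n\ge2$. We deal with the real symmetric or Hermitian matrices
\begin{equation}\label{model}
\mathcal M=A+\mathrm{diag}(t_1\xi_1,\dots,t_n\xi_n),\qquad t_j>0,
\end{equation}
where the $\xi_j$ are i.i.d.\ with density $\pi^{-1}(1+\xi^2)^{-1}$. The vectors
\[
\omega_p=(t_p,A_{pp},A_{p,p+1},\dots,A_{pn}),\qquad p=1,\dots,n,
\]
are independent of each other and of $\xi$. Our only further assumption is that for some $R,t>0$, which may depend on $n$, the event
\begin{equation}\label{good}
\Omega=\{\|A\|\le R,\ \min_jt_j\ge t\}\quad\text{satisfies}\quad \mathbf P\{\Omega^c\}\le n^{-5}.
\end{equation}
We put $\kappa=2+2R/t$.

The main example is the band matrix $A_{ij}=b^{-1/2}u^{1/2}(|i-j|/b)w_{ij}$, with a bounded, compactly supported profile $u$ and independent, centered, uniformly subgaussian $w_{ij}$. By the matrix Bernstein inequality \cite{Tr}, one can take $R=O(\log n)$ for every $1\le b\le n$. The same is true for band matrices on boxes of $\mathbb Z^d$, for Wigner matrices, and for centered sparse matrices with bounded entries and bounded row variances. A deterministic matrix of bounded norm may be added to any of these.

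Constant widths $t_j$ give a diagonal with a Cauchy summand, as in the Lloyd model \cite{Ll}. Random widths give other heavy-tailed laws. For instance, if $t_j$ is positive $\alpha$-stable with $\alpha<1$, then $t_j\xi_j$ is symmetric $\alpha$-stable, and one can take $t=c(\log n)^{1-1/\alpha}$.

For the eigenvalues $\lambda_j$ of $\mathcal M$ we write
\[
\cN[\varphi]=\sum_{j=1}^n\varphi(\lambda_j),\qquad \cN^\circ[\varphi]=\cN[\varphi]-\E\,\cN[\varphi].
\]
For band matrices and a fixed smooth $\varphi$, CLT was obtained in \cite{LS,JSS} when $b\gg n^{1/2}$. Shcherbina \cite{Sh} proved it for all $1\ll b\ll n$, by a martingale method which also applies to the other classical ensembles. A fixed smooth $\varphi$, however, does not detect the transition between localized and extended states predicted in \cite{FM}. This transition is now established in dimension one; see \cite{YY,ER,Dr,FZ,GR}.

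To detect the transition one counts eigenvalues in intervals of length $\eta\to0$. In a box of side $L$ in $\mathbb Z^3$ the variance of this count is predicted to be of order $L^3\eta$ in the localized phase and at the mobility edge \cite{CKL}. In the metallic phase the prediction is $(L^2\eta)^{3/2}$, for $\eta\gg L^{-2}$ \cite{AS}.

The known mesoscopic limit theorems each need detailed control of one regime. For Wigner matrices they use the local semicircle law \cite{HK}. For band matrices of width $b\ge L^c$, Erd\H os and Knowles \cite{EK} proved CLT for $\eta\gg b^{-d/3}$ by an expansion in $1/b$. For the Anderson model, exponential localization is assumed \cite{GK,Gr}. A theorem of the type ``large variance implies CLT'' is known for determinantal processes \cite{CL,So}, but the ensembles above are not determinantal.

We prove a theorem of this type for (\ref{model}). Let
\[
d(X,Y)=\sup\{|\E h(X)-\E h(Y)|:\ \mathrm{Lip}\,h\le1\}.
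\]
The letter $\chi$ denotes a standard normal variable independent of everything else, and $C,c$ denote absolute constants.

\begin{theorem}\label{t:main}
Assume (\ref{model}) and (\ref{good}). If a real function $\varphi$ vanishes outside $[-R,R]$ and has total variation at most $1$, then
\begin{equation}\label{main}
d\big(\cN^\circ[\varphi],\ \Var^{1/2}\{\cN[\varphi]\}\,\chi\big)\le C(\log^2n+\kappa^4\log n).
\end{equation}
\end{theorem}

There is no normalization in (\ref{main}), and $\varphi$ may depend on $n$ in any way. Thus, if $\kappa$ is bounded by a power of $\log n$, the normalized statistic converges at the rate $\Var^{-1/2}$, up to logarithms. Since the theorem applies to linear combinations, it also gives joint Gaussian approximations for several intervals.

\begin{corollary}\label{c:1}
Let $t_j=t>0$ be fixed, and let $R=O(\log n)$. Let $N_n$ be the number of eigenvalues in an interval $I_n$ contained in a fixed bounded set.

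(i) If $\Var\{N_n\}\gg\log^{10}n$, then $(N_n-\E N_n)/\Var^{1/2}\{N_n\}$ converges in law to $\chi$.

(ii) Suppose that the mean normalized eigenvalue counting measure of $A$ converges weakly to a probability measure. Then the hypothesis of (i) holds for
\[
I_n=[x_0,x_0+\eta_n],\qquad n^{-1/2}\log^5n\ll\eta_n\ll1,
\]
at every $x_0$ outside a discrete set. This set is empty if the limit is the semicircle law.
\end{corollary}

Part (ii) is unconditional. Part (i) covers all three predicted regimes above, as soon as $\eta$ exceeds $L^{-3}$, or $L^{-2}$ in the metallic case, by a power of $\log L$.

Let $m$ and $V$ be the mean and the variance of $\cN[\varphi]$ with respect to $\xi$, for fixed $\omega=(\omega_1,\dots,\omega_n)$. Theorem \ref{t:main} rests on the following statement.

\begin{theorem}\label{t:quenched}
Under the assumptions of Theorem \ref{t:main}:

(i) For every fixed $\omega$ we have $d(\cN[\varphi]-m,\sqrt V\chi)\le C\log^2n$.

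(ii) The conditional variance is self-averaging:
\[
\E\big|\sqrt V-\sqrt{\E V}\big|\le C\kappa\log(n\kappa).
\]
\end{theorem}

\textit{Remark.} These results have three limitations. They do not compute the variance. They give no CLT in the Dyson--Mehta regime, where the variance is of order $\log n$. They also do not cover a light-tailed diagonal, in particular the ensemble of \cite{Sh} without the term $t_j\xi_j$. Some assumption on the diagonal is necessary, as an example in Section \ref{s:var} shows, but we do not know whether Gaussian entries suffice.

\medskip
Our probabilistic tool is a martingale CLT in which the variables are revealed in random order. It is a variant of the estimates of \cite{HB,EMZ}.

\begin{proposition}\label{p:mart}
Let $F$ be a real function of $n$ independent variables, which changes by at most $1$ when one variable is changed. Let $\E^J$ be the conditional expectation given the variables with indices in $J$. Put
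\begin{gather*}
F_J=F-\E^JF,\qquad \sigma_J^2=\E^JF_J^2,\\
Y_{J,j}=\E^{J\cup\{j\}}F_J^2-\sigma_J^2,\qquad
\Theta_J=\sum_{j\notin J}\E^JY_{J,j}^2 .
\end{gather*}
Suppose that for some $a,\Gamma\ge1$
\begin{equation}\label{cond}
\E\big\{\Theta_J/(a^2+\sigma_J^2)\big\}\le\Gamma\qquad\text{for all }J.
\end{equation}
Then
\[
d\big(F-\E F+a\chi,\ (\Var F+a^2)^{1/2}\chi\big)\le C(\Gamma^{1/2}+\Gamma/a)\log n .
\]
\end{proposition}

Estimates of (\ref{cond}) by resolvent norms lose powers of $1/\eta$. We avoid this loss by an exact orthogonality relation, (\ref{orth}) below. The idea was suggested by a result of Tang and Wright \cite{TW} on quantum algorithms: queries to a random diagonal unitary matrix, without queries to its inverse, detect a bias of the phases no faster than classical sampling. Our argument is different from theirs. Averaging a Cauchy variable by evaluation at a complex point goes back to \cite{Ll}; see \cite{Sa} for a related interpolation. The removal of one row at a time follows \cite{Sh}.

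Section \ref{s:strat} reduces the theorems to three lemmas. Section \ref{s:key} proves the inequality behind the first two, and Sections \ref{s:l1}--\ref{s:l3} prove the lemmas. Section \ref{s:var} treats the variance and Corollary \ref{c:1}. Proposition \ref{p:mart} is proved in Section \ref{s:aux}.

\section{Proof of CLT}

\subsection{Strategy of the proof}\label{s:strat}

Put $\nu=-d\varphi$. This measure is supported in $[-R,R]$, and $|\nu|(\mathbb R)\le1$, $\nu(\mathbb R)=0$. Almost surely
\[
\cN:=\cN[\varphi]=\int N(x)\,\nu(dx),\qquad N(x)=\#\{j:\lambda_j<x\}.
\]
A superscript $(p)$ refers to the model with the $p$th row and column deleted. By interlacing, $N-N^{(p)}\in\{0,1\}$. Since $\nu(\mathbb R)=0$,
\begin{equation}\label{inter}
|\cN-\cN^{(p)}|\le1/2,\qquad |\Delta_p|\le1/2,\quad\text{where }\Delta_p=m-m^{(p)}.
\end{equation}
Hence Proposition \ref{p:mart} applies to $\cN$ as a function of $\xi$, and to $m$ as a function of $\omega$. Also $V\le n$ and $V^{(p)}\le n$.

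\begin{lemma}\label{l:1}
For fixed $\omega$, and for $F=\cN$ as a function of $\xi$, almost surely
\[
\Theta_J\le C(\sigma_J^2+1)\log^2n .
\]
\end{lemma}

\begin{lemma}\label{l:2}
On the event $\Omega$,
\begin{align}
\sum_p\Delta_p^4&\le C\kappa^2(\log\kappa)^2\,V,\label{row1}\\
\sum_p(V-V^{(p)})^2&\le C\kappa^2\log^2(n\kappa)\,(V+1).\label{row2}
\end{align}
\end{lemma}

\begin{lemma}\label{l:3}
For $F=m$ as a function of $\omega$, condition (\ref{cond}) holds with $\Gamma=C\kappa^8$ whenever $a^2\ge\E V+1$.
\end{lemma}

\textit{Proof of Theorem \ref{t:quenched}.}
Use Proposition \ref{p:mart} and Lemma \ref{l:1} with $\Gamma=C\log^2n$ and $a=1+\log^2n$. Removing $a$ from the two sides costs at most $2a$. This gives (i).

The variable $V^{(p)}$ does not depend on $\omega_p$. The Efron--Stein inequality, (\ref{row2}) and (\ref{good}) therefore give
\[
\Var\,V\le\sum_p\E(V-V^{(p)})^2\le C\kappa^2\log^2(n\kappa)(\E V+1).
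\]
Now (ii) follows from $|\sqrt{V+1}-\sqrt{\E V+1}|\le|V-\E V|/\sqrt{\E V+1}$. $\square$

\medskip
\textit{Proof of Theorem \ref{t:main}.}
Put $a^2=\E V+\kappa^8\log^2n$. By Theorem \ref{t:quenched},
\[
d(\cN,m+a\chi)\le C\log^2n+\E|\sqrt V-a|\le C(\log^2n+\kappa^4\log n).
\]
By Lemma \ref{l:3} and Proposition \ref{p:mart},
\[
d\big(m-\E m+a\chi,\ (\Var\,m+a^2)^{1/2}\chi\big)\le C\kappa^4\log n .
\]
Finally, $\Var\,m+a^2=\Var\,\cN+\kappa^8\log^2n$. $\square$

\medskip
To prove the lemmas we pass to the polydisc $\mathbb D^n$. Write $\xi_j=i(1+z_j)/(1-z_j)$. Then $z=(z_1,\dots,z_n)$ is uniform on the torus $\mathbb T^n$. Let $Z=\mathrm{diag}(z_j)$, $\Xi=\mathrm{diag}(\xi_j)$, $D=\mathrm{diag}(t_j)$, and
\begin{gather*}
K=K(x)=D^{-1/2}(A-x)D^{-1/2},\qquad G=(K+i)^{-1},\\
U=U(x)=(K-i)(K+i)^{-1}=1-2iG .
\end{gather*}
The matrix $U$ is unitary, $N(x)$ is the number of negative eigenvalues of $K+\Xi$, and
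\begin{equation}\label{cayley}
(1-Z)(K+\Xi)=(1-Z)K+i(1+Z)=(1-ZU)(K+i).
\end{equation}
For any unitary $U$ define
\[
\ell_U(z)=\Tr\log(1-ZU).
\]
This function is holomorphic in $\mathbb D^n$, $\ell_U(0)=0$, and $|\Im\ell_U|\le\pi n/2$. By M.~Riesz's theorem it belongs to all Hardy spaces $H^q$, $q<\infty$, with bounds uniform in $U$.

For $z\in\mathbb D^n$ the matrix $K+\Xi$ has positive imaginary part, and (\ref{cayley}) gives
\[
\Tr\log(K+\Xi)=\Tr\log(K+i)+\ell_U(z)-\sum_j\log(1-z_j).
\]
On $\mathbb T^n$ the imaginary part of the left side equals $\pi N(x)$ almost everywhere. The last sum disappears on integration against $\nu$, so
\begin{equation}\label{repr}
\cN=m+\Im f,\qquad f=\frac1\pi\int\ell_{U(x)}\,\nu(dx),\qquad V=\frac12\|f\|^2,
\end{equation}
where $m=\pi^{-1}\int\Im\Tr\log(K(x)+i)\,\nu(dx)$. Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb T^n)$. In Sections \ref{s:key}--\ref{s:l2} all expectations are taken over $z$. Averaging a function of $H^1$ over some of the $z_j$ amounts to setting them equal to $0$.

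\subsection{The main inequality}\label{s:key}

We first record the effect of fixing some variables. For a set $I$ with complement $J$, let
\[
W=U_{II}+U_{IJ}Z_J(1-U_{JJ}Z_J)^{-1}U_{JI}.
\]
If $y=Ux$ and $x_J=Z_Jy_J$, then $y_I=Wx_I$ and $|y_I|^2=|x_I|^2+|x_J|^2-|y_J|^2$. Thus $W$ is a contraction for $z_J\in\mathbb D^J$, and it is unitary for almost every $z_J\in\mathbb T^J$. With $\mathcal G=(U^{-1}-Z)^{-1}$, the Schur complement formula gives
\begin{equation}\label{schur}
\ell_U=\ell_U|_{z_I=0}+\Tr\log(1-Z_IW),\qquad
\mathcal G_{II}=W(1-Z_IW)^{-1},
\end{equation}
and $\partial_k\ell_U=-\mathcal G_{kk}$.

For $I=\{j\}$ we write $\rho_j$ for $W$, so that
\begin{equation}\label{rho}
\ell_U=\ell_U|_{z_j=0}+\log(1-z_j\rho_j).
\end{equation}
The function $\rho_j$ is holomorphic in the other variables, $\rho_j(0)=U_{jj}$, and $|\rho_j|=1$ almost everywhere on the torus. In each variable it is a ratio of two affine functions.

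Let $S_jg=(g-g|_{z_j=0})/z_j$. This is the adjoint of multiplication by $z_j$ in $H^2$.

\begin{proposition}\label{p:key}
Let $U$ be unitary, of size at most $n$. Let $q_j$ be holomorphic and $h_j$ harmonic near the closed unit disc. Assume that for some $w_j\ge0$ and $\Lambda\ge1$, and for all $|u|\le1$ and $0\le s\le1$,
\begin{equation}\label{hyp}
|q_j(u)|^2(1-|u|^2)\le h_j(u),\qquad h_j(sU_{jj})\le w_j,\qquad |q_j(u)|^2\le\Lambda w_j .
\end{equation}
Then the operators $T_j=q_j(S_j)S_j$ satisfy
\[
\Var\Big\{\sum_jT_j\ell_U\Big\}\le C\log n\,\log(n\Lambda)\sum_jw_j .
\]
\end{proposition}

\textit{Proof.} Put $g_j=T_j\ell_U$ and $\mathcal L=1+\log(n\Lambda)$. We use repeatedly that
\begin{equation}\label{eig}
T_j\frac{z_j}{1-uz_j}=\frac{q_j(u)}{1-uz_j},\qquad |u|<1 .
\end{equation}

\textit{Step 1: a single term.}
We have $\log(1-z_j\rho_j)=-\int_0^1z_j\rho_j(1-s\rho_jz_j)^{-1}ds$. By (\ref{rho}), (\ref{eig}) and Hilbert's inequality,
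\[
\|g_j\|^2=\E\sum_{l\ge0}\Big|\int_0^1q_j(s\rho_j)s^l\,ds\Big|^2\le\pi\int_0^1\E|q_j(s\rho_j)|^2ds .
\]
The mean value property gives $\E h_j(s\rho_j)=h_j(sU_{jj})$. So the integrand is at most $w_j\min\{(1-s)^{-1},\Lambda\}$, and
\begin{equation}\label{single}
\|g_j\|^2\le C\mathcal Lw_j .
\end{equation}

\textit{Step 2: orthogonality.}
Fix a nonempty set $I$ with complement $J$. Freeze $Z_I=s\zeta$, where $0\le s<1$ and $\zeta$ is a diagonal unitary matrix. Consider the function of $z_J$
\[
\Phi=(1-s^2)\zeta\mathcal G_{II}-s=(\zeta W-s)(1-s\zeta W)^{-1}.
\]
It is a holomorphic contraction on $\mathbb D^J$, and it is unitary almost everywhere on $\mathbb T^J$. We use the Hilbert--Schmidt inner product for its values.

Let $j\ne j'$ belong to $J$, and let $l,l'\ge1$. Since $S_j$ commutes with multiplication by $z_{j'}$,
\begin{equation}\label{orth}
\langle S_j^l\Phi,S_{j'}^{l'}\Phi\rangle=\langle z_{j'}^{l'}\Phi,z_j^l\Phi\rangle
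=\E\big\{z_{j'}^{l'}\bar z_j^{\,l}\,\Tr\Phi\Phi^*\big\}=0 .
\end{equation}
Thus the functions $T_j\Phi$, $j\in J$, are orthogonal.

To compute their norms, note that $\rho_j=\mathcal G_{jj}|_{z_j=0}$. The rank-one perturbation formula for $\mathcal G$ gives
\[
\Phi=\Phi|_{z_j=0}+\frac{z_j}{1-\rho_jz_j}Q_j,
\]
where $Q_j$ has rank at most one and does not depend on $z_j$. For $|\rho|<1$, the map $z\mapsto z/(1-\rho z)$ sends the unit circle to a circle of radius $(1-|\rho|^2)^{-1}$. Since $\Phi$ is a contraction, it follows that $\|Q_j\|\le1-|\rho_j|^2$. If $|\rho_j|=1$, then $Q_j=0$, because $\Phi$ is bounded. By (\ref{eig}),
\[
\|T_j\Phi\|^2\le\E_{z_J}\big\{|q_j(\rho_j)|^2(1-|\rho_j|^2)\big\}.
\]

Let $g=\sum_{j\in J}g_j$. For $k\in I$ we have $(1-s^2)\zeta_k\partial_k\ell_U=-\Phi_{kk}-s$, and $T_j$ annihilates constants. Therefore
\begin{equation}\label{grad}
(1-s^2)^2\sum_{k\in I}\E_{z_J}|\partial_kg|^2\le\sum_{j\in J}\E_{z_J}\big\{|q_j(\rho_j)|^2(1-|\rho_j|^2)\big\}.
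\end{equation}

\textit{Step 3: integration over the frozen variables.}
Put $y=s^2$ and average (\ref{grad}) over uniform $\zeta$. By (\ref{hyp}) and the mean value property, the $j$th term on the right is at most $w_j$.

It is also at most $n\Lambda w_j(1-y)$. Indeed, write $\rho_j=\sum_\alpha r_\alpha z^\alpha$. For almost every choice of the other variables on the torus, $\rho_j$ is a constant or a disc automorphism as a function of $z_k$. Hence $\sum_\alpha\alpha_k|r_\alpha|^2\le1$. As $\sum_\alpha|r_\alpha|^2=1$, the average of $1-|\rho_j|^2$ equals
\[
\sum_\alpha|r_\alpha|^2(1-y^{|\alpha_I|})\le n(1-y),\qquad |\alpha_I|=\sum_{k\in I}\alpha_k .
\]
Writing $g=\sum_\alpha\hat g_\alpha z^\alpha$, we obtain
\[
(1-y)\sum_{|\alpha_I|\ge1}|\hat g_\alpha|^2\,y^{|\alpha_I|-1}\sum_{k\in I}\alpha_k^2
\le\min\Big\{\frac1{1-y},n\Lambda\Big\}\sum_jw_j .
\]

Let $\Pi_{I,k}$ be the orthogonal projection onto the monomials which contain $z_k$ and no other variable with index in $I$. Integrate the last inequality over $0<y<1$. Such a monomial receives the weight $\alpha_k/(\alpha_k+1)\ge1/2$. The same argument applies with $q_j$ replaced by $\theta_jq_j$. Thus, for any numbers $\theta_j\in[0,2]$ which vanish on $I$,
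\begin{equation}\label{off}
\sum_{k\in I}\Big\|\Pi_{I,k}\sum_j\theta_jg_j\Big\|^2\le C\mathcal L\sum_jw_j .
\end{equation}

\textit{Step 4: decoupling.}
Let $I'$ be a uniformly random subset of $I$. Set $\theta_j=0$ on $I'$, $\theta_j=2$ on $I\setminus I'$, and $\theta_j=1$ outside $I$. Given $k\in I'$, the conditional mean of $\sum_j\theta_jg_j$ is $\sum_{j\ne k}g_j$. Moreover, $\Pi_{I,k}\le\Pi_{I',k}$. By Jensen's inequality,
\[
\Big\|\Pi_{I,k}\sum_{j\ne k}g_j\Big\|^2\le2\,\E_{I'}\Big\{\mathbf 1_{k\in I'}\Big\|\Pi_{I',k}\sum_j\theta_jg_j\Big\|^2\Big\}.
\]
Sum over $k$. Use (\ref{off}) for $I'$, and use (\ref{single}) for the omitted terms $g_k$. For every $I$ we get
\begin{equation}\label{allI}
\sum_{k\in I}\Big\|\Pi_{I,k}\sum_jg_j\Big\|^2\le C\mathcal L\sum_jw_j .
\end{equation}

Finally, let $I$ contain each index independently with probability $p$. A monomial with $r\ge1$ distinct variables is counted in (\ref{allI}) with probability $rp(1-p)^{r-1}$. Integrate this against $dp/p$ over $[1/(2n),1]$. The result is $(1-1/(2n))^r\ge1/2$, while the total mass of $dp/p$ is $\log2n$. The proposition follows. $\square$

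\medskip
Let $f$ have the form (\ref{repr}), with any measurable family of unitary matrices $U(x)$. Suppose that (\ref{hyp}) holds for all $x$ in the support of $\nu$, with $q_j,w_j,\Lambda$ independent of $x$. Since $\E f=0$, Proposition \ref{p:key} and Minkowski's inequality give
\begin{equation}\label{use}
\Big|\Big\langle\sum_jT_jf,f\Big\rangle\Big|\le C\|f\|\Big(\log n\,\log(n\Lambda)\sum_jw_j\Big)^{1/2}.
\end{equation}
We also introduce
\[
c_{jl}=\langle S_j^lf,f\rangle=\E\{\bar z_j^{\,l}|f|^2\},\qquad
f_j(z_j)=\E\{f\mid z_j\}=\frac1\pi\int\log(1-z_jU_{jj}(x))\,\nu(dx).
\]
The functions $f_j$ are orthogonal, so $\sum_j\|f_j\|^2\le\|f\|^2$.

\subsection{Proof of Lemma \ref{l:1}}\label{s:l1}

By (\ref{schur}), for almost every $z_J$ the function $F_J$ is the imaginary part of a function of the form (\ref{repr}), with $U(x)$ replaced by $W(x)$. It therefore suffices to treat $J=\emptyset$ and an arbitrary family $U(x)$ of size at most $n$. Write $Y_j=Y_{\emptyset,j}$. Since $2(\Im f)^2=|f|^2-\Re f^2$, we have
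\begin{equation}\label{Y}
2Y_j=2\,\Re\sum_{l\ge1}c_{jl}z_j^l-\Re f_j^2 .
\end{equation}

The bound $|\Im f_j|\le1/2$ and M.~Riesz's theorem give $\|f_j^2\|^2\le C\E(\Im f_j)^4\le C\|f_j\|^2$. Hence the last terms in (\ref{Y}) contribute at most $C\|f\|^2$ to $\sum_j\|Y_j\|^2$.

By (\ref{rho}), $\Im f$ has variation at most $2$ as a function of $z_j\in\mathbb T$. Also $|\Im f|\le n/2$. Thus $Y_j$ has variation at most $2n$, and its $l$th Fourier coefficient is at most $n/|l|$ in modulus. The harmonics with $|l|>\Lambda:=n^3$ therefore contribute at most $2$ to $\sum_j\|Y_j\|^2$.

For the remaining harmonics choose
\[
q_j(u)=\sum_{l=1}^\Lambda\bar c_{jl}u^{l-1},\qquad h_j\equiv w_j=\sum_{l=1}^\Lambda|c_{jl}|^2 .
\]
Condition (\ref{hyp}) follows from the Schwarz inequality, and $\langle T_jf,f\rangle=w_j$. So (\ref{use}) yields $\sum_jw_j\le C\|f\|^2\log^2n$. Since $\|f\|^2=2\sigma_\emptyset^2$, the lemma is proved. $\square$

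\subsection{Proof of Lemma \ref{l:2}}\label{s:l2}

Deleting the $p$th row and column corresponds to the boundary value $z_p=1$. This lets us apply Proposition \ref{p:key}, although the entries of $A$ are not among its variables.

On $\Omega$, for $|x|\le R$, we have $\|K\|\le\kappa-2$. Consequently
\begin{equation}\label{gap}
-\Im G_{pp}=\big((K^2+1)^{-1}\big)_{pp}\ge\kappa^{-2},\qquad
\Re(1-sU_{pp})\ge\kappa^{-2}\quad(0\le s\le1).
\end{equation}
The same bounds hold for the minors.

At $z_p=1$, the $p$th row of $(1-Z)K+i(1+Z)$ is $2i$ times a coordinate vector. Thus (\ref{cayley}) gives
\[
\det(1-ZU)|_{z_p=1}=(1-U_{pp})\det(1-Z^{(p)}U^{(p)}).
\]
It follows that
\begin{equation}\label{remove}
f|_{z_p=1}=f_p(1)+f^{(p)},\qquad \big\|f|_{z_p=1}\big\|^2=|f_p(1)|^2+2V^{(p)} .
\end{equation}
Since $G_{pp}=\det(K^{(p)}+i)/\det(K+i)$ and $\nu(\mathbb R)=0$, we also have
\begin{equation}\label{Delta}
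\Delta_p=-\Im f_p(1)=\frac1\pi\int\Im\log a_p(x)\,\nu(dx),\qquad a_p=1/G_{pp}.
\end{equation}

Put $y_p=|f_p(1)|$. By (\ref{gap}), $y_p\le C\log\kappa$, and $|f_p'(u)|\le\kappa^2$ for $|u-1|\le\kappa^{-2}/2$. Hence $|f_p|\ge y_p/2$ on an arc of length $c\kappa^{-2}\min\{1,y_p\}$. This gives $y_p^4\le C\kappa^2(\log\kappa)^2\|f_p\|^2$, and so
\begin{equation}\label{y4}
\sum_py_p^4\le C\kappa^2(\log\kappa)^2\,V .
\end{equation}
Together with (\ref{Delta}), this proves (\ref{row1}).

To prove (\ref{row2}), we approach the point $z_p=1$ from inside the disc. Let $\beta=1-(n\kappa)^{-32}$, and let $u\in\mathbb T$ be distributed according to the Poisson kernel at $\beta$. Then
\begin{equation}\label{gamma}
\E_u\big\|f|_{z_p=u}\big\|^2=2V+\gamma_p,\qquad \gamma_p=2\,\Re\sum_{l\ge1}\beta^lc_{pl}.
\end{equation}
We compare this with (\ref{remove}). For $v,v'$ in the closed right half-plane,
\[
|\log v-\log v'|^2\le C|v-v'|^{1/4}\big(|v|^{-1/4}+|v'|^{-1/4}\big).
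\]
We apply this with $v=1-u\rho_p$ and $v'=1-\rho_p$. We have $|v|^{-1/2}\le\sqrt2\,\Re v^{-1/2}$, and the right side is a positive pluriharmonic function. By (\ref{gap}),
\[
\E_u\E|v|^{-1/2}\le\sqrt2\,|1-\beta U_{pp}|^{-1/2}\le C\kappa ,
\]
and the same bound holds for $v'$. Also $\E_u|u-1|^2=2(1-\beta)$. By (\ref{rho}) and the Schwarz inequality,
\[
\E_u\big\|f|_{z_p=u}-f|_{z_p=1}\big\|^2\le C(1-\beta)^{1/8}\kappa^{1/2}\le Cn^{-4}\kappa^{-3}.
\]
Since $\|f|_{z_p=1}\|\le C(\sqrt n+\log\kappa)$, relations (\ref{remove}) and (\ref{gamma}) imply
\begin{equation}\label{VV}
2V^{(p)}-2V=\gamma_p-y_p^2+O(n^{-1}).
\end{equation}

It remains to bound $\sum_p\gamma_p^2$. In Proposition \ref{p:key} take
\[
q_p(u)=\frac{\gamma_p\beta}{1-\beta u},\qquad
h_p(u)=2\gamma_p^2\,\Re\frac1{1-\beta u},\qquad
w_p=2\kappa^2\gamma_p^2,\qquad \Lambda=(1-\beta)^{-2}.
\]
The first condition in (\ref{hyp}) holds because
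\[
\frac{1-|u|^2}{|1-\beta u|^2}\le\Re\frac{1+\beta u}{1-\beta u}\le2\,\Re\frac1{1-\beta u}.
\]
The second follows from (\ref{gap}), and the third is immediate. Moreover, $2\,\Re\langle T_pf,f\rangle=\gamma_p^2$. Hence (\ref{use}) gives
\[
\sum_p\gamma_p^2\le C\kappa^2\log^2(n\kappa)\,V .
\]
Combining this with (\ref{y4}) and (\ref{VV}), we obtain (\ref{row2}). $\square$

\subsection{Proof of Lemma \ref{l:3}}\label{s:l3}

Expectations now refer to $\omega$. For $p\ne q$ put
\[
\Delta_{pq}=\Delta_p-\Delta_p^{(q)}=m-m^{(p)}-m^{(q)}+m^{(p,q)} .
\]
This array is symmetric, and $|\Delta_{pq}|\le1$ by (\ref{inter}).

Let $k$ be the $p$th column of $K$ without its diagonal entry. Then $a_p=K_{pp}+i-k^*G^{(p)}k$. Hence $\Im a_p\ge1$, and likewise $\Im a_p^{(q)}\ge1$. Furthermore,
\[
a_p^{(q)}-a_p=\frac{(k^*G^{(p)})_q\,(G^{(p)}k)_q}{G^{(p)}_{qq}} .
\]
On $\Omega$ we have $\|k\|\le\kappa$, $\|G^{(p)}\|\le1$ and $|G^{(p)}_{qq}|\ge\kappa^{-2}$. The logarithm is $1$-Lipschitz on $\{\Im a\ge1\}$. So (\ref{Delta}) gives
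\begin{equation}\label{second}
\sum_{q\ne p}|\Delta_{pq}|\le\kappa^4\qquad\text{on }\Omega .
\end{equation}

Fix $J$. All indices below lie outside $J$. Write $Y_p=Y_{J,p}$. Given $\omega_J$, this variable depends only on $\omega_p$ and has mean zero. Also $|Y_p|\le2n$, because $|F_J|\le n$ and $m$ has differences at most $1$. The variable $F_J-\Delta_p$ does not depend on $\omega_p$. Therefore, with $X=\sum_pY_p\Delta_p$,
\begin{align}
\Theta_J&=\sum_p\E^J\big\{Y_p\big(F_J^2-(F_J-\Delta_p)^2\big)\big\}
=2\E^J\{F_JX\}-\sum_p\E^J\{Y_p\Delta_p^2\}\notag\\
&\le2\sigma_J(\Var^JX)^{1/2}+\Theta_J^{1/2}\Big(\sum_p\E^J\Delta_p^4\Big)^{1/2}.\label{Theta}
\end{align}
The sum $\sum_{p\ne q}Y_p\Delta_p^{(q)}$ does not depend on $\omega_q$. The Efron--Stein inequality and the Schur test with (\ref{second}) give
\[
\Var^JX\le\sum_q\E^J\Big(Y_q\Delta_q+\sum_{p\ne q}Y_p\Delta_{pq}\Big)^2
\le C\kappa^8\Theta_J+Cn^5\,\mathbf P^J\{\Omega^c\}.
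\]
Substituting this in (\ref{Theta}), we find
\[
\Theta_J\le C\Big(\kappa^8\sigma_J^2+n^5\,\mathbf P^J\{\Omega^c\}+\sum_p\E^J\Delta_p^4\Big).
\]
Divide by $a^2+\sigma_J^2$ and take expectations. By (\ref{good}), (\ref{inter}), (\ref{row1}) and the assumption $a^2\ge\E V+1$, the result is at most $C\kappa^8$. $\square$

\section{Variance}\label{s:var}

\textit{Proof of Corollary \ref{c:1}.}
Enlarge $R$, if necessary, so that $I_n\subset[-R,R]$. Then $\kappa=O(\log n)$, and the right side of (\ref{main}) is $O(\log^5n)$. Applying Theorem \ref{t:main} to $\varphi=\frac12\mathbf 1_{I_n}$ and dividing by the standard deviation, we get (i).

For (ii), keep only the linear terms in the Taylor series of $f$. Since $G=t(A-x+it)^{-1}$, (\ref{repr}) gives
\[
V\ge\frac2{\pi^2}\sum_p\Big|\int G_{pp}(x)\,\nu(dx)\Big|^2
\ge\frac{2t^2}{\pi^2n}\Big|\int\Tr(A-x+it)^{-1}\nu(dx)\Big|^2 .
\]
Put $g_n(z)=n^{-1}\E\,\Tr(A-z)^{-1}$. By Jensen's inequality and integration by parts,
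\[
\Var\,\cN[\varphi]\ge\E V\ge\frac{2t^2n}{\pi^2}\Big|\int\varphi(x)\,g_n'(x-it)\,dx\Big|^2 .
\]
The functions $g_n$ converge locally uniformly in the lower half-plane to the Stieltjes transform $g$ of the limiting measure. Hence
\[
\liminf_{n\to\infty}\frac{\Var\{N_n\}}{n\eta_n^2}\ge\frac{2t^2}{\pi^2}\,|g'(x_0-it)|^2 .
\]
The function $g$ is not constant, so $g'$ has only isolated zeros. For the semicircle law, $g'=g^2/(1-g^2)$ has no zeros. $\square$

\medskip
\textit{Example.} Theorem \ref{t:main} fails for general independent diagonal entries, even if the variance is of order $n$. Let $n=2k$, and let $B$ be a real $k\times k$ matrix all of whose minors are nonzero. Consider
\[
\mathcal M=\mathrm{diag}(v_1,\dots,v_n)+\varepsilon\begin{pmatrix}0&B\\B^T&0\end{pmatrix},
\]
where the $v_j$ are independent and uniform on $\{0,1\}$. Let $J_1$ and $J_2$ be the sets of indices with $v_j=0$ in the two blocks.

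As $\varepsilon\to0$ with $k$ fixed, the eigenvalues near $0$ are $\varepsilon\mu+O(\varepsilon^2)$. Here $\mu$ runs over plus and minus the nonzero singular values of $B_{J_1J_2}$, completed by zeros. For small $\varepsilon$, the number of eigenvalues in $[-1,-\varepsilon^{3/2}]$ is therefore $\min\{|J_1|,|J_2|\}$. After centering and division by $\sqrt n$, this converges to the minimum of two independent Gaussian variables, which is not Gaussian. The conclusion persists if the two atoms are replaced by sufficiently narrow smooth densities.

\section{Auxiliary results}\label{s:aux}

\textit{Proof of Proposition \ref{p:mart}.}
Let $h$ be $1$-Lipschitz, and put $\psi(x,v)=\E h(x+\sqrt v\chi)$. Then
\[
\psi_v=\tfrac12\psi_{xx},\qquad |\partial_x^k\psi|\le Cv^{(1-k)/2}\quad(1\le k\le4),
\]
and $|\psi(x,v)-\psi(x,v')|\le|\sqrt v-\sqrt{v'}|$.

We claim that if $v\ge1$, $|X|\le1$ and $v'=v+Y-X^2>0$, then
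\begin{equation}\label{taylor}
\big|\psi(x+X,v')-\psi-X\psi_x-Y\psi_v\big|\le C\Big(\frac{X^2}v+\frac{|XY|}v+\frac{Y^2}{v^{3/2}}\Big),
\end{equation}
where $\psi,\psi_x,\psi_v$ are evaluated at $(x,v)$. Put $\delta=v'-v$. First,
\[
\big|\psi(x+X,v+\delta)-\psi(x+X,v)-\delta\psi_v(x+X,v)\big|\le C\delta^2v^{-3/2}.
\]
For $\delta\ge-v/2$ this is Taylor's formula. For $\delta<-v/2$ the left side is at most $C\sqrt v$, which gives the same bound. Next,
\begin{gather*}
\psi_v(x+X,v)=\psi_v+O(|X|/v),\\
\psi(x+X,v)=\psi+X\psi_x+X^2\psi_v+O(|X|^3/v).
\end{gather*}
Adding these relations gives (\ref{taylor}).

Now reveal the variables in an independent, uniformly random order. Let $J_k$ be the set revealed after $k$ steps, and put
\[
x_k=\E^{J_k}F-\E F,\qquad v_k=a^2+\sigma^2_{J_k}.
\]
If $j$ is the next index, set $X_k=x_{k+1}-x_k$ and $Y_k=Y_{J_k,j}$. Both have conditional mean zero given the past. Moreover, $|X_k|\le1$ and $v_{k+1}=v_k+Y_k-X_k^2$.

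By concavity of the logarithm, $\E\log v_{k+1}\le\E\log v_k-\E\{X_k^2/v_k\}$. Since $v_n=a^2$ and $\Var F\le n$,
\[
\sum_{k<n}\E\frac{X_k^2}{v_k}\le\log\frac{a^2+\Var F}{a^2}\le C\log n .
\]
The next index is uniform among the $n-k$ remaining ones, so (\ref{cond}) gives
\[
\sum_{k<n}\E\frac{Y_k^2}{v_k}\le\sum_{k<n}\frac\Gamma{n-k}\le C\Gamma\log n .
\]
Sum (\ref{taylor}) over $k$, take expectations, and use the Schwarz inequality and $v_k\ge a^2$. We obtain
\[
\big|\E\psi(x_n,v_n)-\psi(0,v_0)\big|\le C(\Gamma^{1/2}+\Gamma/a)\log n .
\]
The two terms on the left are $\E h(F-\E F+a\chi)$ and $\E h((\Var F+a^2)^{1/2}\chi)$. $\square$

\begin{thebibliography}{99}
\small

\bibitem{AS} B.L.Altshuler, B.I.Shklovskii. Repulsion of energy levels and conductivity of small metal samples. Sov. Phys. JETP \textbf{64}, 127--135 (1986)

\bibitem{CKL} J.T.Chalker, V.E.Kravtsov, I.V.Lerner. Spectral rigidity and eigenfunction correlations at the Anderson transition. JETP Lett. \textbf{64}, 386--392 (1996)

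\bibitem{CL} O.Costin, J.L.Lebowitz. Gaussian fluctuation in random matrices. Phys. Rev. Lett. \textbf{75}, 69--72 (1995)

\bibitem{Dr} R.Drogin. Localization of one-dimensional random band matrices. Preprint (2025)

\bibitem{EMZ} R.Eldan, D.Mikulincer, A.Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. Ann. Probab. \textbf{48}, 2494--2524 (2020)

\bibitem{EK} L.Erd\H os, A.Knowles. The Altshuler--Shklovskii formulas for random band matrices I, II. arXiv:1309.5106, arXiv:1309.5107

\bibitem{ER} L.Erd\H os, V.Riabov. The zigzag strategy for random band matrices. Preprint (2025)

\bibitem{FZ} J.Fan, G.Zou. Poisson statistics of one-dimensional random band matrices. arXiv:2609.23389

\bibitem{FM} Y.V.Fyodorov, A.D.Mirlin. Scaling properties of localization in random band matrices: a $\sigma$-model approach. Phys. Rev. Lett. \textbf{67}, 2405--2409 (1991)

\bibitem{GK} F.Germinet, F.Klopp. Spectral statistics for random Schr\"odinger operators in the localized regime. J. Eur. Math. Soc. \textbf{16}, 1967--2031 (2014)

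\bibitem{GR} P.Ghosal, G.Remy. Quantum unique ergodicity and the critical crossover for 1-d Gaussian band matrices. arXiv:2611.15085

\bibitem{Gr} Y.Grinshpon. Limit theorems on the mesoscopic scale for the Anderson model. arXiv:2204.13565

\bibitem{HK} Y.He, A.Knowles. Mesoscopic eigenvalue statistics of Wigner matrices. arXiv:1603.01499

\bibitem{HB} C.C.Heyde, B.M.Brown. On the departure from normality of a certain class of martingales. Ann. Math. Statist. \textbf{41}, 2161--2165 (1970)

\bibitem{JSS} I.Jana, K.Saha, A.Soshnikov. Fluctuations of linear eigenvalue statistics of random band matrices. arXiv:1412.2445

\bibitem{LS} L.Li, A.Soshnikov. Central limit theorem for linear statistics of eigenvalues of band random matrices. arXiv:1304.6744

\bibitem{Ll} P.Lloyd. Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states. J. Phys. C \textbf{2}, 1717--1725 (1969)

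\bibitem{Sa} C.Sabot. On a strange similarity between the $H^{2|2}$-model and the Anderson model with Cauchy potential. arXiv:2611.27863

\bibitem{Sh} M.Shcherbina. On fluctuations of eigenvalues of random band matrices. arXiv:1504.05762

\bibitem{So} A.Soshnikov. Gaussian limit for determinantal random point fields. Ann. Probab. \textbf{30}, 171--187 (2002)

\bibitem{TW} E.Tang, J.Wright. Amplitude amplification and estimation require inverses. arXiv:2507.23787

\bibitem{Tr} J.A.Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math. \textbf{12}, 389--434 (2012)

\bibitem{YY} H.-T.Yau, J.Yin. Delocalization of one-dimensional random band matrices. Preprint (2025)

\end{thebibliography}
\end{document}
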